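\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\LU}{\mathcal{U}}
\newcommand{\LT}{\mathcal{T}}
\newcommand{\LA}{\mathcal{A}}
\newcommand{\LP}{\mathcal{P}}
\newcommand{\LQ}{\mathcal{Q}}
\newcommand{\LS}{\mathcal{S}}
\newcommand{\LZ}{\mathcal{Z}}
\newcommand{\eps}{\epsilon}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\Jac}{\mathrm{J}}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\LE}{LE}
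\DeclareMathOperator{\wt}{wt}

\title{Quadruple points in three-dimensional uniform spanning tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A scaling limit of the uniform spanning tree (UST) on $\Z^3$ is a real tree together with a continuous map to $\R^3$. For the analogous planar map, no point has more than three preimages, and only countably many points have three. We prove that in three dimensions there are points with at least four preimages, and that they form a set of positive Hausdorff dimension in every ball. On the lattice, we show that four disjoint arms of the UST join a fixed neighborhood of the origin to distance $n$ with probability at least $cn^{\xi-3}$ for some $\xi>0$. Fomin's formula expresses a signed four-arm probability as a Jacobian of harmonic measures, which has order $n^{-3}$. The extra power comes from the fact that, in three dimensions, this Jacobian can change sign at every scale as the tree is revealed.
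\end{abstract}

\tableofcontents

\section{Introduction}

The scaling limit of the planar uniform spanning tree (UST) was introduced by O.~Schramm~\cite{Sch00} and identified in~\cite{LSW04}. Its exceptional points are well understood, largely through planar duality~\cite{ABNW99,Sch00,BCK17}. In three dimensions, G.~Kozma~\cite{Koz07} constructed the scaling limit of loop-erased random walk (LERW). Its growth exponent $\beta$ exists~\cite{Shi18} and lies in $(1,5/3]$~\cite{Law99}, and its one-point function was estimated in~\cite{LS19}. Building on these works, O.~Angel, D.~Croydon, S.~Hernandez-Torres and D.~Shiraishi~\cite{ACHS21} constructed scaling limits of the whole tree. Tail exponents of the tree are studied in~\cite{LLS26}.

Much less is known about how the three-dimensional limit touches itself. The maximal multiplicity of its embedding, and the dimension of the set of points of a given multiplicity, were left open in~\cite[Section~1.2.1]{ACHS21}. In this article, we show that the planar bound of three on the multiplicity fails in $\R^3$, and that it fails on a set of positive dimension.

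\subsection{Multiple points in uniform spanning tree}

\paragraph*{Uniform spanning tree.}
For $x\in\R^3$, write $B(x,r)=\{y\in\Z^3:|y-x|\le r\}$ and $B(r)=B(0,r)$. Let $\LU$ be the UST on $\Z^3$, that is, the weak limit of the USTs on $B(r)$ with wired boundary condition. It is a one-ended tree~\cite{Pem91,BLPS01}. We denote its graph distance by $d_\LU$, and its restriction to a set $A$ of vertices by $\LU\cap A$.

\paragraph*{Scaling limit.}
Equip $\LU$ with the metric $n^{-\beta}d_\LU$, the counting measure divided by $n^3$, the embedding $u\mapsto u/n$ and the root $0$. By~\cite[Theorem~1.1]{ACHS21}, these measured rooted spatial trees are tight, and they converge in law along $n=2^m$. By a \emph{scaling limit} we mean any subsequential limit. It is a complete, locally compact real tree $\LT$ with a measure, a root $o$ and a continuous map $\phi:\LT\to\R^3$. The tree $\LT$ is almost surely one-ended~\cite[Theorem~\ref{thm::lattice}(a) there]{ACHS21}.

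We use the following property of the convergence. For every $R$, there are correspondences between the intrinsic balls of radius $R$ around the roots which match the roots, whose distortion tends to zero, and on which $|u/n-\phi(t)|$ tends to zero uniformly.

\paragraph*{Quadruple points.}
We call $x\in\R^3$ a \emph{quadruple point} if it has at least four preimages, and we write
\[
\LQ=\{x\in\R^3:\#\phi^{-1}(x)\ge4\}.
\]

\subsection{Dimension of quadruple points}

\begin{theorem}\label{thm::limit}
There exists a constant $\xi>0$ with the following property. For any scaling limit of the UST on $\Z^3$, almost surely,
\[
\dim_H(\LQ\cap O)\ge\xi\qquad\text{for every non-empty open set }O\subset\R^3.
\]
In particular, $\sup_x\#\phi^{-1}(x)\ge4$, and the quadruple points are dense and uncountable.
\end{theorem}

In the plane, the maximal multiplicity is three. The triple points are the branch points of the dual tree, so they are countable~\cite{Sch00,BCK17}. Four cells of a generic partition of $\R^3$ meet at isolated points, just as three cells do in the plane. One could therefore expect $\LQ$ to be countable. Theorem~\ref{thm::limit} shows that it is not. We are not aware of an earlier lower bound on the size of $\LQ$.

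The theorem answers only part of the question in~\cite{ACHS21}. Our $\xi$ is small, we do not compute $\dim_H\LQ$, and we do not decide whether there are points with five preimages.

\subsection{Four-arm estimate}

For a constant $C_0$, let $\LQ(m)$ be the set of $x\in\Z^3$ such that $B(x,C_0)$ meets at least four connected components of $\LU\cap B(x,m)$. Each of these components reaches the boundary of $B(x,m)$.

\begin{theorem}\label{thm::lattice}
There exist $\xi,c,C_0\in(0,\infty)$ such that, for all large $n$,
\begin{equation}\label{eqn::fourarm}
\PP[0\in\LQ(n)]\ge cn^{\xi-3}.
\end{equation}
Moreover, for every $\eps>0$, there exists $\delta>0$ such that, for all large $n$,
\begin{equation}\label{eqn::count}
\PP\left[\#\big(\LQ(\delta n)\cap B(n)\big)\ge\delta n^{\xi}\right]\ge1-\eps.
\end{equation}
\end{theorem}

The planar three-arm exponent is exactly two, and densities of triple points were computed by R.~Kenyon~\cite{Ken00} and by J.~Ding, M.~Liu and H.~Wu~\cite{DLW25}. In~\cite[Section~3]{DLW25}, Fomin's determinant~\cite{Fom01} at nearby starting points is expanded into a Jacobian of harmonic functions. We use a three-dimensional form of that expansion in Lemma~\ref{lem::key}. In the planar setting all terms of the determinant have the same sign, whereas both signs occur here. The loss of positivity of harmonic Jacobians in $\R^3$ is known in analysis~\cite{Lau96,BMN04}. Strict bounds on exponents obtained by accumulating a gain over scales appear, for instance, in the work of G.~Lawler~\cite{Law99}.

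The argument is divided into three steps.
\begin{itemize}
\item In Section~\ref{sec::jacobian}, we introduce \emph{seeds}: configurations of four branches whose harmonic measures have a non-degenerate Jacobian. Fomin's formula shows that a seed of size $s_0$ produces four arms at a given location and at scale $r$ with probability at least $c(r/s_0)^3$. These arms can be completed to a new seed \emph{of either orientation}.
\item In Section~\ref{sec::gain}, we view Fomin's determinant as a martingale while the tree is revealed from large scales to small ones. Reversals of orientation increase its $L^1$ norm at each scale. This improves the bound by a factor of order $\log(s_0/r)$.
\item In Section~\ref{sec::dimension}, we fix $s_0/r$ so large that a seed has at least four offspring on average. A second moment computation gives a random measure of finite energy on quadruple points.
\end{itemize}

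\section{Preliminaries}

\subsection{Random walk and capacity}

Let $S$ be simple random walk on $\Z^3$, with law $\PP_x$ when started from $x$. Write $\tau_A=\inf\{t\ge0:S_t\in A\}$ and $\sigma_A=\tau_{\Z^3\setminus A}$. Chronological loop-erasure is denoted by $\LE$, and $\nabla$ is the vector of forward differences. The following facts can be found in~\cite[Chapters~4 and~6]{LL10}.

\paragraph*{Green's function and capacity.}
We have $G(x,y)=\frac{3}{2\pi}|x-y|^{-1}+O(|x-y|^{-3})$. For finite $A$,
\begin{equation}\label{eqn::hit}
\PP_x[\tau_A<\infty]=\sum_{y\in A}G(x,y)\,\mathrm{eq}_A(y),
\end{equation}
where the equilibrium measure $\mathrm{eq}_A$ has total mass $\capa(A)$. Capacity is monotone and subadditive, and $\capa(A)\le C(1+\diam A)$. If $A\subset B(n/2)$ and $x\in B(4n/5)$, then
\begin{equation}\label{eqn::hitlower}
\PP_x[\tau_A<\sigma_{B(n)}]\ge c\capa(A)/n.
\end{equation}

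\paragraph*{Harmonic functions.}
If $h$ is harmonic in $B(n)$ and $|h|\le1$, then its first and second differences in $B(n/2)$ are $O(n^{-1})$ and $O(n^{-2})$ respectively.

\begin{lemma}\label{lem::capacity}
There exists $c_1>0$ such that the following holds for all large $n$ and all finite $U\supset B(2n)$. Under $\PP_0$, with probability at least $c_1$, the path $\LE(S[0,\sigma_U])$ has an initial segment which is contained in $B(n)$ and has capacity at least $c_1n$.
\end{lemma}

\begin{proof}
We use~\cite[Lemma~1.2]{LPS03}: if $X,Y$ are independent transient Markov chains, possibly killed, with the same transition probabilities, then
$\PP[\LE(X)\cap Y\ne\emptyset]\ge2^{-8}\,\PP[X\cap Y\ne\emptyset]$.

Let $X$ and $Y$ be walks killed on leaving $B(n)$, started from $0$ and from a vertex $y$ with $|y|=\lfloor n/2\rfloor$. They intersect with probability bounded below~\cite[Chapter~3]{Law91}. Thus $\Gamma=\LE(S[0,\sigma_{B(n)}])$ is hit from $y$ with probability at least $c$. The path $\Gamma$ meets $B(y,\eps n)$ with probability $O(\eps)$. Off this event, \eqref{eqn::hit} bounds its hitting probability from $y$ by $C\capa(\Gamma)/(\eps n)$. Taking $\eps$ small gives $\E[\capa(\Gamma)]\ge c'n$.

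Let $\Gamma'$ be the maximal initial segment of $\Gamma$ in $B((1-\eps')n)$. The rest of $\Gamma$ lies in $S[\sigma_{B((1-\eps')n)},\sigma_{B(n)}]$. This piece has expected duration $O(\eps'n^2)$, and hence expected diameter $O(\sqrt{\eps'}n)$. For a small fixed $\eps'$, we obtain $\E[\capa(\Gamma')]\ge c'n/2$. Since $\capa(\Gamma')\le Cn$, the event $\capa(\Gamma')\ge c'n/4$ has probability bounded below. With conditional probability bounded below, the walk never returns to $B((1-\eps')n)$ after $\sigma_{B(n)}$. In that case $\Gamma'$ is never erased.
\end{proof}

\subsection{Wilson's algorithm and Fomin's formula}

\paragraph*{Colored domain.}
A \emph{colored domain} is a finite set $D\subset\Z^3$ with a map $\chi:\Z^3\setminus D\to\{0,1,2,3,4\}$. We often omit $\chi$ from the notation. For $1\le i\le4$, put
\[
h_i(x)=\PP_x[\chi(S_{\sigma_D})=i].
\]
The \emph{Jacobian} $\Jac_D(x)$ is the determinant of the $4\times4$ matrix whose $i$-th row is $(h_i(x),\nabla h_i(x))$.

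Let $\PP^D$ be the law of the wired UST on $D$. The \emph{branch} from $x\in D$ is the path in this tree from $x$ to $\Z^3\setminus D$. We give the branch and its vertices the color of its endpoint.

\paragraph*{Wilson's algorithm.}
Give every vertex an independent stack of i.i.d.\ uniformly chosen neighbors. At each visit, a walk follows the first unused instruction of the stack. Wilson's algorithm runs walks one after another, stops each when it leaves $D$ or hits an earlier branch, and keeps its loop-erasure. The resulting tree has law $\PP^D$, and for given stacks it does not depend on the order of the starting points~\cite{Wil96}.

At any stage, the unused instructions are again i.i.d. In particular, given the union $\Sigma$ of the branches from some specified vertices, the rest of the tree has law $\PP^{D\setminus\Sigma}$, where $\Sigma$ carries the colors of its branches.

\paragraph*{Law of disjoint branches.}
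For a path $\gamma$, let $|\gamma|$ be its number of steps and let $\gamma^\circ$ be the set of its vertices other than the last one. For a family of paths, we take the sum and the union. For $A\subset D$, set $F_D(A)=\det(G_D(x,y))_{x,y\in A}$, where $G_D$ is the Green's function of the walk killed on leaving $D$. Then $F_D(A)$ is increasing in $D$, and
\begin{equation}\label{eqn::F}
F_D(A\cup A')=F_D(A)F_{D\setminus A}(A')\qquad\text{for disjoint }A,A'\subset D.
\end{equation}
If $\gamma=(\gamma_1,\dots,\gamma_4)$ are disjoint simple paths stopped on leaving $D$, then
\begin{equation}\label{eqn::law}
\PP^D[\gamma_1,\dots,\gamma_4\text{ are branches}]=6^{-|\gamma|}F_D(\gamma^\circ).
\end{equation}
See~\cite[Chapter~9]{LL10}.

\paragraph*{Fomin's formula.}
If the colors of $y_1,\dots,y_4\in D$ form a permutation of $1,2,3,4$, let $\sgn(y_1,\dots,y_4)$ be its sign. Otherwise set $\sgn(y_1,\dots,y_4)=0$. Fomin's formula~\cite{Fom01}, combined with Wilson's algorithm and summed over the exit points of each color, reads
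\begin{equation}\label{eqn::fomin}
\E^D[\sgn(y_1,\dots,y_4)]=\det\big(h_i(y_k)\big)_{i,k=1}^4.
\end{equation}
This identity does not require planarity.

\subsection{Two estimates for loop-erased random walk}

The branch of $\LU$ from $0$ to infinity is an infinite LERW~\cite{Pem91,BLPS01}. The following two facts are needed only for Theorem~\ref{thm::limit}.
\begin{itemize}
\item[(L1)] Let $M_n$ be the number of steps this branch takes to leave $B(n)$. The family $(n^{-\beta}M_n)_{n\ge1}$ is tight~\cite{Shi18,LS19}.
\item[(L2)] For every $\eps>0$, there exists $R$ such that, for all $n\ge1$ and $x\in B(n)$, the path in $\LU$ from $0$ to $x$ stays in $B(Rn)$ with probability at least $1-\eps$.
\end{itemize}
For (L2), the hitting estimate of~\cite[Section~3]{SS18} says that an independent walk from $x$ hits the infinite LERW before leaving $B(\sqrt Rn)$ with probability tending to one as $R\to\infty$, uniformly in $n$ and $x$. The LERW returns to $B(\sqrt Rn)$ after leaving $B(Rn)$ with probability $O(R^{-1/2})$. Wilson's algorithm rooted at infinity then gives (L2).

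\section{Four arms from a Jacobian}\label{sec::jacobian}

This section proves the four-arm bound with exponent three, in a form that can be iterated. Seeds are defined in Section~\ref{subsec::seed}. The bound is stated as Proposition~\ref{prop::cube} in Section~\ref{subsec::arms} and proved in Section~\ref{subsec::key}. In Section~\ref{subsec::plant}, we complete four arms to a new seed.

Fix the unit vectors $v_1,\dots,v_4$ pointing to the vertices of a regular tetrahedron centered at $0$. Order them so that the matrix with rows $(1,v_k)$ has determinant $\kappa>0$. Our constants are chosen in the order
\[
c_1,\quad\theta,\quad s_*,\quad\rho,\quad\omega,\quad r_*,\quad M,\quad b,\quad j.
\]

\subsection{Seeds}\label{subsec::seed}

\begin{definition}
Let $z\in\Z^3$ and $s\ge s_*$. A colored domain $D$ has a \emph{seed at $(z,s)$} if $B(z,\theta^{-2}s)\setminus D$ is a disjoint union $A_0\cup\dots\cup A_4$ and there is a permutation $\pp$ such that:
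\begin{itemize}
\item for $1\le k\le4$, the set $A_k$ has color $\pp(k)$, lies in $B(z+sv_k,4\theta s)$, and satisfies $\capa(A_k)\ge c_1\theta s$;
\item $\PP_x[\tau_{A_0}<\infty]\le\theta^2$ for all $x\in B(z,s/2)$.
\end{itemize}
The \emph{sign} of the seed is the sign of $\pp$.
\end{definition}

In particular $B(z,s/2)\subset D$. Nothing is assumed outside $B(z,\theta^{-2}s)$.

\begin{lemma}\label{lem::seed}
One can choose $\theta>0$ small and $s_*$ large so that the following holds for some $c_2>0$. If $D$ has a seed at $(z,s)$ with sign $\varsigma$, then
\[
\varsigma\,\Jac_D(x)\ge c_2s^{-3}\qquad\text{for all }x\in B(z,\theta s).
\]
\end{lemma}

\begin{proof}
We may assume $z=0$. Permuting the colors permutes the rows, so we may also assume $\pp=\mathrm{id}$. The implicit constants below do not depend on $\theta$, provided that $s$ is large.

Let $\sigma$ be the exit time of $B(\theta^{-2}s)$ and let $\tau$ be the hitting time of $A_0\cup\dots\cup A_4$. Put $f_i(x)=\E_x[h_i(S_\sigma)]$ and $a_i=f_i(0)\in[0,1]$. The gradient estimate gives $f_i=a_i+O(\theta^2)$ on $B(2s)$. Optional stopping gives
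\[
h_i(x)-f_i(x)=\E_x\big[(h_i-f_i)(S_\tau);\ \tau<\sigma\big].
\]
For $1\le k\le4$, write $u_k(x)=\PP_x[\tau_{A_k}<\infty]$. For $x\in B(s/2)$, we have
\[
\PP_x[\tau<\sigma,\ S_\tau\in A_k]=u_k(x)+O(\theta^2).
\]
Indeed, a walk contributing to the difference hits $A_0$, or hits two of $A_1,\dots,A_4$, or returns to $A_k$ after $\sigma$. Each of these events has probability $O(\theta^2)$. Therefore
\begin{equation}\label{eqn::charges}
h_i=a_i+\sum_{k=1}^4(\delta_{ik}-a_i)u_k+O(\theta^2)\qquad\text{on }B(s/2).
\end{equation}
The error term is harmonic there, so its gradient on $B(\theta s)$ is $O(\theta^2/s)$.

Set $q_k=3\capa(A_k)/(2\pi s)$, so that $c\theta\le q_k\le C\theta$. By~\eqref{eqn::hit},
\[
\big(u_k(x),s\nabla u_k(x)\big)=q_k(1,v_k)+O(\theta^2)\qquad\text{for }x\in B(\theta s).
\]
Since $(1,0,0,0)=\frac14\sum_k(1,v_k)$, equation~\eqref{eqn::charges} yields
\begin{equation}\label{eqn::rows}
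\big(h_i(x),s\nabla h_i(x)\big)=\sum_{k=1}^4\Big(\delta_{ik}q_k+a_i\big(\tfrac14-q_k\big)\Big)(1,v_k)+O(\theta^2).
\end{equation}
Write $a=\sum_ia_i$. The main term of~\eqref{eqn::rows} has determinant
\[
\kappa\,q_1q_2q_3q_4\Big(1+\sum_{i=1}^4\frac{a_i(1/4-q_i)}{q_i}\Big)\ge c\,\theta^3(\theta+a).
\]
Its first column is $O(\theta+a)$ and its other columns are $O(\theta)$. Hence the error in~\eqref{eqn::rows} changes the determinant by $O(\theta^4(\theta+a))$. This is at most half of the main term when $\theta$ is small.
\end{proof}

\subsection{Admissible arms}\label{subsec::arms}

We attach some sets to a center $z\in\Z^3$ and a scale $r$. We describe them for $z=0$; the general case is a translate. Let $\rho>0$ be a small constant, to be fixed in Section~\ref{subsec::key}, and put
\[
s=s(r)=\theta^2\rho r,\qquad\text{so that}\qquad\theta^{-2}s=\rho r.
\]

\paragraph*{Balls.}
Let $x_k$ and $z_k$ be lattice points nearest to $rv_k$ and $sv_k$ respectively. Define
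\[
U_k=B(x_k,\rho r),\quad V_k=B(x_k,\rho^2r),\quad N_k=B(x_k,\rho^3r),\quad O_k=B(z_k,3\theta s),
\]
and write $V=\bigcup_kV_k$ and $N=\bigcup_kN_k$.

\paragraph*{Corridors.}
For each of the two permutations $\qq\in\{\mathrm{id},(12)\}$, fix four disjoint polygonal arcs $\ell_1^\qq,\dots,\ell_4^\qq$ in $\{|x|<3/2\}\subset\R^3$ with the following properties.
\begin{itemize}
\item The arc $\ell_k^\qq$ begins with the segment from $\theta^2\rho v_k$ to $3\rho v_k$, and afterwards stays in $\{|x|>3\rho\}$.
\item It ends at distance $3\rho^3/4$ from $v_{\qq(k)}$ and does not pass through $v_{\qq(k)}$.
\item It stays at distance more than $\rho^3$ from the other three points $v_l$.
\end{itemize}
Such arcs exist for both permutations because finitely many polygonal arcs do not disconnect a domain of $\R^3$. This is the step that has no planar analogue.

Let $T_k^\qq$ be the set of lattice points within distance $\omega r$ of $r\ell_k^\qq$, and let $T$ be the union of these eight tubes. Set
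\[
W_k^\qq=O_k\cup T_k^\qq\cup N_{\qq(k)},\qquad K=B(\rho r)\cup T.
\]
Inside $B(2\rho r)$, the corridor $W_k^\qq$ does not depend on $\qq$. Segments are polar for Brownian motion in $\R^3$. Hence we can choose $\omega$ small, and then $r_*$ large, so that for $r\ge r_*$ we have $s\ge s_*$, the corridors $W_1^\qq,\dots,W_4^\qq$ are disjoint for each $\qq$, and
\begin{equation}\label{eqn::thin}
\PP_{x_k}[\tau_T<\infty]\le\rho\quad\text{for all }k,\qquad
\PP_x[\tau_T<\infty]\le\theta^2\quad\text{for all }x\in B(s/2).
\end{equation}
We enlarge $r_*$ finitely many times below. All the sets just defined lie in $B(2r)$.

\begin{definition}
Suppose $B(z,2r)\subset D$. Branches $\gamma_1,\dots,\gamma_4$ from $x_1,\dots,x_4$ are \emph{admissible} if:
\begin{itemize}
\item they avoid $K$, and their colors are $1,2,3,4$ in some order;
\item $\gamma_k\cap N_l=\emptyset$ whenever $k\ne l$;
\item $\capa\big(\gamma_k\cap B(x_k,\rho^3r/2)\big)\ge c_1\rho^3r/2$ for all $k$.
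\end{itemize}
Start Wilson's algorithm from $x_1,\dots,x_4$. Let $\LA(z,r)$ be the event that the four \emph{walks} avoid $K$ and produce admissible branches.
\end{definition}

\begin{proposition}\label{prop::cube}
There exist $M,c\in(0,\infty)$ such that the following holds. Suppose that
\begin{equation}\label{eqn::setup}
D\text{ has a seed at }(z_0,s_0),\qquad z\in B(z_0,\theta s_0),\qquad r_*\le r\le s_0/M.
\end{equation}
Then $\PP^D[\LA(z,r)]\ge c(r/s_0)^3$.
\end{proposition}

\subsection{Key lemma for four arms}\label{subsec::key}

Fomin's formula does not allow a different constraint on each walk. We therefore prescribe the initial segments of the four branches, and apply the formula at their tips.

Let $\eta$ be a simple path from $x_k$, stopped on leaving $V_k$, with $\eta^\circ\cap K=\emptyset$. Let $y$ be its last vertex. Define
\begin{align*}
\wt(\eta)&=6^{-|\eta|}F_{U_k\setminus K}(\eta^\circ),\\
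e(\eta)&=\PP_y\big[\sigma_{U_k}<\tau_{K\cup N\cup\eta^\circ}\big],\\
f(\eta)&=\PP_y\big[\sigma_{U_k}<\tau_{K\cup N\cup\eta^\circ},\ S\text{ hits }K\cup V\text{ after }\sigma_{U_k}\big].
\end{align*}
We call $\eta$ \emph{good} if
\begin{equation}\label{eqn::good}
\capa\big(\eta^\circ\cap B(x_k,\rho^3r/2)\big)\ge c_1\rho^3r/2,\qquad e(\eta)>0,\qquad f(\eta)\le\sqrt\rho\,e(\eta).
\end{equation}

\begin{lemma}\label{lem::good}
If $\rho$ is small enough and $r\ge r_*$, then for each $k$,
\[
\sum_{\eta\text{ good, from }x_k}\wt(\eta)e(\eta)\ge c_1/2.
\]
\end{lemma}

\begin{proof}
Start $S$ from $x_k$. If $\LE(S[0,\sigma_{U_k}])$ begins with $\eta$, split the walk one step after its last visit to $\eta^\circ$ before $\sigma_{U_k}$. The first part consists of $\eta$ and the loops erased at the vertices of $\eta^\circ$. The total weight of the first parts whose loops avoid $K$ is $\wt(\eta)$. The second part is an arbitrary walk from $y$ that avoids $\eta^\circ$ until it leaves $U_k$. It begins no earlier than $\sigma_{V_k}$.

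By~\eqref{eqn::hit} and~\eqref{eqn::thin}, each of the following events has probability at most $C\rho$, with $C$ absolute: the walk hits $K$; it hits $N$ after $\sigma_{V_k}$; it hits $V$ after $\sigma_{U_k}$. Apply Lemma~\ref{lem::capacity} with $n=\rho^3r/2$. It shows that the sum of $\wt(\eta)e(\eta)$ over the paths satisfying the first condition in~\eqref{eqn::good} is at least $c_1-2C\rho$. Moreover $\sum_\eta\wt(\eta)f(\eta)\le2C\rho$. Thus the paths violating the last condition contribute at most $2C\sqrt\rho$.
\end{proof}

For good paths $\eta=(\eta_1,\dots,\eta_4)$ from $x_1,\dots,x_4$, with last vertices $y_1,\dots,y_4$, write
\[
\Lambda=K\cup N\cup\eta^\circ,\qquad\wt(\eta)=\prod_{k=1}^4\wt(\eta_k),\qquad e(\eta)=\prod_{k=1}^4e(\eta_k).
\]
In the domain $D\setminus\Lambda$, the set $\Lambda$ receives color $0$.

\begin{lemma}\label{lem::key}
One can choose $\rho$ small and $M$ large so that the following holds for some $c>0$. Assume~\eqref{eqn::setup}, and let $\varsigma$ be the sign of the seed. Then every good $\eta$ satisfies
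\[
\varsigma\,\E^{D\setminus\Lambda}[\sgn(y_1,\dots,y_4)]\ge c\,(r/s_0)^3e(\eta).
\]
\end{lemma}

\begin{proof}
Take $z=0$, and let $h$ be the column vector $(h_1,\dots,h_4)$ for the domain $D$. Let $\mathsf M$ be the matrix with rows $(h_i(0),s_0\nabla h_i(0))$. Its entries are bounded, and $\varsigma\det\mathsf M\ge c_2$ by Lemma~\ref{lem::seed}. Hence $\mathsf M^{-1}$ is bounded. Define
\[
g=\mathrm{diag}\big(1,\tfrac{s_0}r,\tfrac{s_0}r,\tfrac{s_0}r\big)\,\mathsf M^{-1}h.
\]
The bound on second differences gives $h(x)=\mathsf M(1,x/s_0)^{\mathsf T}+O(r^2/s_0^2)$ on $B(2r)$. Thus, for $M$ large,
\begin{equation}\label{eqn::taylor}
\big|g(x)-(1,x/r)^{\mathsf T}\big|\le\rho\qquad\text{for }x\in B(2r).
\end{equation}

The harmonic measures in $D\setminus\Lambda$ are
\[
h^\Lambda(x)=h(x)-\E_x[h(S_{\tau_\Lambda});\ \tau_\Lambda<\sigma_D].
\]
Define $g^\Lambda$ from $g$ in the same way. Since $\Lambda\subset K\cup V\subset B(2r)$, estimate~\eqref{eqn::taylor} shows that, for $x$ on the outer boundary of $U_k$,
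\[
g^\Lambda(x)=(1,v_k)^{\mathsf T}+O(\rho)+O\big(\PP_x[\tau_{K\cup V}<\infty]\big),
\]
with absolute constants. The function $g^\Lambda$ vanishes on $\Lambda$ and is harmonic in $U_k\setminus\Lambda$. Using~\eqref{eqn::good}, we get
\[
g^\Lambda(y_k)=\E_{y_k}\big[g^\Lambda(S_{\sigma_{U_k}});\ \sigma_{U_k}<\tau_\Lambda\big]
=e(\eta_k)\big((1,v_k)^{\mathsf T}+O(\sqrt\rho)\big).
\]
Consequently,
\[
\det\big(h_i^\Lambda(y_k)\big)_{i,k}=\det\mathsf M\cdot(r/s_0)^3\,e(\eta)\,\big(\kappa+O(\sqrt\rho)\big).
\]
Choose $\rho$ so that the last factor is at least $\kappa/2$ and Lemma~\ref{lem::good} holds. The claim follows from~\eqref{eqn::fomin}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop::cube}]
Give $K$ color $0$. The probability of $\LA(z,r)$ is the probability under $\PP^{D\setminus K}$ that the branches from $x_1,\dots,x_4$ are admissible.

Let $\eta$ be good. Let $\gamma'$ be disjoint simple paths from $y_1,\dots,y_4$, stopped on leaving $D\setminus\Lambda$, whose colors are $1,2,3,4$ in some order. The concatenations of $\eta_k$ and $\gamma'_k$ are admissible, and they determine $(\eta,\gamma')$. The balls $U_k$ are disjoint, so~\eqref{eqn::F} and monotonicity give
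\[
F_{D\setminus K}(\eta^\circ\cup\gamma'^\circ)\ge\prod_{k=1}^4F_{U_k\setminus K}(\eta_k^\circ)\cdot F_{D\setminus\Lambda}(\gamma'^\circ).
\]
Summing~\eqref{eqn::law} over $(\eta,\gamma')$, we obtain
\begin{equation}\label{eqn::decomposition}
\PP^D[\LA(z,r)]\ge\sum_{\eta\text{ good}}\wt(\eta)\,\E^{D\setminus\Lambda}\big[|\sgn(y_1,\dots,y_4)|\big].
\end{equation}
Lemmas~\ref{lem::good} and~\ref{lem::key} complete the proof.
\end{proof}

\subsection{Planting a seed of either sign}\label{subsec::plant}

Suppose that $B(z,2r)\subset D$ and that a union $\Sigma$ of branches has been revealed. Suppose also that $\Sigma$ contains admissible branches $\gamma_1,\dots,\gamma_4$, and has no other vertex in $B(z,2r)$. Continue Wilson's algorithm from $z_1,\dots,z_4$. Let $t_k$ be the time at which the $k$-th walk leaves $B(z,\rho r)$. We denote by $\LP^\qq$ the event that the following two conditions hold for every $k$.
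\begin{itemize}
\item[(P1)] Up to time $t_k$, the walk stays in $W_k^\qq$ and does not return to $O_k$ after leaving $B(z,\rho r/4)$. Moreover, the set $A_k=\LE(S[0,t_k])\cap O_k$ has capacity at least $c_1\theta s$.
\item[(P2)] From time $t_k$ until it stops, the walk stays in $W_k^\qq\setminus B(z,\rho r/4)$.
\end{itemize}
Condition (P1) does not depend on $\qq$.

\begin{lemma}\label{lem::plant}
There exists $c_3>0$ such that, for $r\ge r_*$ and both choices of $\qq$, the conditional probability of $\LP^\qq$ is at least $c_3$. On $\LP^\qq$, the branch from $z_k$ joins $\gamma_{\qq(k)}$ and meets $O_k$ exactly in $A_k$. The unrevealed domain then has a seed at $(z,s)$, and the two choices of $\qq$ give seeds of opposite signs.
\end{lemma}

\begin{proof}
The corridors are disjoint, and the only revealed vertices of $W_k^\qq$ are those of $\gamma_{\qq(k)}\cap N_{\qq(k)}$. So we can treat the four walks separately.

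Run the $k$-th walk until it leaves $B(z_k,2\theta s)$. By Lemma~\ref{lem::capacity}, with probability at least $c_1$, its loop-erasure has an initial segment in $B(z_k,\theta s)$ of capacity at least $c_1\theta s$. Next, require the walk to follow closely a route which goes along the sphere of radius $2\theta s$ around $z_k$ to the arc $z+r\ell_k^\qq$, and then along this arc to its end. By Donsker's theorem, this has probability bounded below, uniformly in the starting point on the sphere. If the walk has not stopped yet, then by~\eqref{eqn::hitlower} and admissibility it hits $\gamma_{\qq(k)}$ before leaving $N_{\qq(k)}$ with probability bounded below. Such a walk satisfies (P1) and (P2).

Under (P1), the set $A_k$ lies in the maximal initial segment of $\LE(S[0,t_k])$ contained in $B(z,\rho r/4)$. Under (P2), this segment is not erased, and no vertex of $O_k$ is added. All other revealed vertices of $B(z,\rho r)=B(z,\theta^{-2}s)$ lie in $T$. By~\eqref{eqn::thin}, we have a seed. Its set $A_k$ has the color of $\gamma_{\qq(k)}$, which gives the statement on signs.
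\end{proof}

\section{Gain from changes of sign}\label{sec::gain}

In the proof of Proposition~\ref{prop::cube}, we bounded the expectation of $|\sgn|$ below by the absolute value of the expectation of $\sgn$. Here we show that this bound loses a fixed amount at each intermediate scale.

\begin{proposition}\label{prop::gain}
There exist $b>1$ and $c_4>0$ such that the following holds. Suppose that $D$ has a seed at $(z_0,s_0)$ and that $z\in B(z_0,\theta s_0)$. If $j\ge2$ and $s_0b^{-j}\ge r_*$, then
\[
\PP^D[\LA(z,s_0b^{-j})]\ge c_4(j-1)b^{-3j}.
\]
\end{proposition}

\begin{proof}
Take $b\ge M/(\theta^2\rho)$, to be enlarged below, and put $r_i=s_0b^{-i}$. Then $r_1\le s_0/M$ and $r_{i+1}\le s(r_i)/M$. We add a superscript $(i)$ to the points and sets attached to $(z,r_i)$.

Fix good paths $\eta$ at the last scale $r_j$, with tips $y_k$ and associated set $\Lambda\subset B(z,2r_j)$. We work under $\PP=\PP^{D\setminus\Lambda}$ and write $Z=\sgn(y_1,\dots,y_4)$. By~\eqref{eqn::decomposition} and Lemma~\ref{lem::good}, it suffices to prove
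\begin{equation}\label{eqn::gaingoal}
\E[|Z|]\ge c(j-1)b^{-3j}e(\eta).
\end{equation}

For $i=1,\dots,j-1$ in turn, reveal first the branches from $x_1^{(i)},\dots,x_4^{(i)}$ and then those from $z_1^{(i)},\dots,z_4^{(i)}$. Let $\mathcal F_i$ and $\mathcal F_i'$ be the information available after these two steps. Thus $\mathcal F_1\subset\mathcal F_1'\subset\mathcal F_2\subset\cdots$. Put
\[
Z_i=\E[Z\mid\mathcal F_i],\qquad Z_i'=\E[Z\mid\mathcal F_i'].
\]

Let $E_i\in\mathcal F_i$ be the event that the branches from the points $x_k^{(i)}$ are admissible, and that no other revealed vertex lies in $B(z,2r_i)$. We claim that
\begin{equation}\label{eqn::Ei}
\PP[E_i]\ge cb^{-3i}.
\end{equation}
The event depends only on the tree, so we may start Wilson's algorithm from the points $x_k^{(i)}$. On $\LA(z,r_i)$, the walks avoid $K^{(i)}\supset\Lambda$. Hence the removal of $\Lambda$ does not change the probability of $\LA(z,r_i)$, which is at least $cb^{-3i}$ by Proposition~\ref{prop::cube}. Then run the walks from the eight starting points of each scale $l<i$. These points are at distance at least $s(r_l)/2$ from $z$. The probability that one of the walks visits $B(z,2r_i)$ is therefore at most
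\[
C\sum_{l<i}\frac{r_i}{s(r_l)}\le\frac{C}{\theta^2\rho\,(b-1)}.
\]
For $b$ large this is at most $1/2$, which proves~\eqref{eqn::Ei}.

Let $\varsigma_i=-1$ if $Z_i\ge0$, and $\varsigma_i=1$ otherwise. Let $\Sigma_i$ be the union of the branches revealed in $\mathcal F_i'$. Let $E_i'\in\mathcal F_i'$ be the event that $E_i$ holds and $D\setminus\Sigma_i$ has a seed at $(z,s(r_i))$ with sign $\varsigma_i$. The corridors of scale $r_i$ avoid $\Lambda$. Applying Lemma~\ref{lem::plant} with the appropriate $\mathcal F_i$-measurable choice of $\qq$, we get
\[
\PP[E_i']\ge c_3\PP[E_i]\ge cb^{-3i}.
\]
Given $\mathcal F_i'$, the rest of the tree has law $\PP^{(D\setminus\Sigma_i)\setminus\Lambda}$. Thus Lemma~\ref{lem::key}, applied to $D\setminus\Sigma_i$, gives
\[
\varsigma_iZ_i'\ge c\,b^{-3(j-i)}e(\eta)\qquad\text{on }E_i'.
\]
Since $\E[\varsigma_iZ_i']=\E[\varsigma_iZ_i]=-\E[|Z_i|]$, we conclude that
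\[
\E[|Z_i'|]-\E[|Z_i|]=\E\big[|Z_i'|+\varsigma_iZ_i'\big]\ge2\,\E[\varsigma_iZ_i';\ E_i']\ge c\,b^{-3j}e(\eta).
\]
The constant does not depend on $i$ or $j$. The $L^1$ norms along the martingale $Z_1,Z_1',\dots,Z_{j-1}',Z$ are non-decreasing. Summing over $i$ gives~\eqref{eqn::gaingoal}.
\end{proof}

\section{Dimension of quadruple points}\label{sec::dimension}

In Section~\ref{subsec::measure}, we iterate Proposition~\ref{prop::gain} to build a measure of finite energy inside a seed. We transfer it to $\LU$ in Section~\ref{subsec::lattice}, and to the scaling limit in Section~\ref{subsec::limit}.

\subsection{A random measure of finite energy}\label{subsec::measure}

For a seed at $(z_0,s_0)$ and $r=s_0b^{-j}\ge r_*$, fix a maximal $5r$-separated subset $\LZ$ of $B(z_0,\theta s_0)$. Then $\#\LZ\ge cb^{3j}$, with $c$ independent of $j$. We now fix $j$ so large that
\begin{equation}\label{eqn::supercritical}
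p\,\#\LZ\ge4,\qquad\text{where }p=c_3c_4(j-1)b^{-3j}.
\end{equation}
Let $\lambda=s_0/s(r)=b^j/(\theta^2\rho)$, and define
\[
\xi=\frac{\log2}{\log\lambda},\qquad C_0=2b^jr_*.
\]
For a measure $\mu$ on $\Z^3$, write $|\mu|$ for its total mass, and set
\[
I(\mu)=\sum_{x,y}\frac{\mu(x)\mu(y)}{(1+|x-y|)^\xi}.
\]

\begin{proposition}\label{prop::measure}
There exist $p_0,C_1\in(0,\infty)$ such that the following holds whenever $D$ has a seed at $(z_0,s_0)$. With $\PP^D$-probability at least $p_0$, there is a probability measure $\nu$ on $B(z_0,s_0)$ such that $I(\nu)\le C_1s_0^{-\xi}$ and, for each $x$ in its support, $B(x,C_0)$ contains vertices of all the colors $1,2,3,4$.
\end{proposition}

\begin{proof}
We construct a measure $\mu$ on $B(z_0,s_0)$, as a function of the stacks in $D$, whose support has the stated color property and which satisfies
\begin{equation}\label{eqn::moments}
\E[|\mu|]=1,\qquad\E[I(\mu)]\le C_2s_0^{-\xi},\qquad\text{where }C_2=\max\{C_0^\xi,\ 2p^{-2}b^{j\xi}\}.
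\end{equation}
We use induction on the scale. If $s_0<b^jr_*$, take the unit mass at $z_0$. The four sets of the seed provide the four colors.

\smallskip\noindent\emph{Construction.}
Otherwise, let $r=s_0b^{-j}$ and $s=s(r)=s_0/\lambda$. For each $z\in\LZ$, run a separate test on the \emph{same} stacks: start Wilson's algorithm from the points $x_1,\dots,x_4,z_1,\dots,z_4$ attached to $(z,r)$. Let $\LS_z$ be the event that $\LA(z,r)$ and $\LP^{\mathrm{id}}$ both occur. By Proposition~\ref{prop::gain} and Lemma~\ref{lem::plant}, we have $\PP[\LS_z]\ge p$.

We also define a measure $\mu_z$ that depends only on the stacks in $B(z,\rho r)$. Using these stacks from the top, run walks from $z_1,\dots,z_4$ until they leave this ball. If (P1) fails for some $k$, set $\mu_z=0$. Otherwise, define
\begin{equation}\label{eqn::inner}
D_z=B(z,\rho r)\setminus\Big(A_1\cup\dots\cup A_4\cup\big(T\setminus\textstyle\bigcup_kO_k\big)\Big).
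\end{equation}
Give color $k$ to $A_k$, and color $0$ to the rest of $\Z^3\setminus D_z$. By~\eqref{eqn::thin}, the domain $D_z$ has a seed at $(z,s)$. Let $\mu_z$ be the measure given by the induction hypothesis, computed from the unused instructions in $D_z$. Finally, set
\[
\mu=\frac1{\#\LZ}\sum_{z\in\LZ}\frac{\one_{\LS_z}}{\PP[\LS_z]}\,\mu_z.
\]

On $\LS_z$, the first four walks of the test avoid $B(z,\rho r)$. The last four walks use disjoint corridors, and by (P2) they avoid $D_z$ after the times $t_k$. So the test produces the same sets $A_k$ as the definition of $\mu_z$, and leaves the same unused instructions in $D_z$. Given the history of this test, these instructions are i.i.d.

\smallskip\noindent\emph{Support.}
Suppose that $\LS_z$ holds and $\mu_z(x)>0$. By induction, four vertices of $B(x,C_0)$ have colors $1,2,3,4$ in $D_z$. Start Wilson's algorithm in $D_z$ from these vertices. The walks stop on $A_1,\dots,A_4$, so they are also a continuation of the test in $D$. By Lemma~\ref{lem::plant}, the sets $A_k$ have four distinct non-zero colors in $D$. Since the tree does not depend on the order of the starting points, the support of $\mu$ has the required property.

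\smallskip\noindent\emph{Moments.}
Conditioning on the history of the test at $z$ gives
\[
\E[\one_{\LS_z}|\mu_z|]=\PP[\LS_z],\qquad\E[\one_{\LS_z}I(\mu_z)]\le C_2s^{-\xi}\,\PP[\LS_z].
\]
Hence $\E[|\mu|]=1$. For $z\ne z'$, the measures $\mu_z$ and $\mu_{z'}$ depend on disjoint families of stacks, so they are independent. Their expected masses are at most one, and their supports are at distance at least $r$. We drop the indicators in the terms with $z\ne z'$ and use~\eqref{eqn::supercritical}:
\[
\E[I(\mu)]\le\frac{C_2s^{-\xi}}{p\,\#\LZ}+p^{-2}r^{-\xi}
\le\Big(\frac{\lambda^\xi}4C_2+p^{-2}b^{j\xi}\Big)s_0^{-\xi}\le C_2s_0^{-\xi}.
\]
This proves~\eqref{eqn::moments}.

Since $|\mu|^2\le(1+2s_0)^\xi I(\mu)$, the second moment of $|\mu|$ is bounded. The Paley--Zygmund inequality gives $\PP[|\mu|\ge1/2]\ge2p_0$ for a constant $p_0>0$. Markov's inequality gives $\PP[I(\mu)>C_2s_0^{-\xi}/p_0]\le p_0$. It remains to take $\nu=\mu/|\mu|$ and $C_1=4C_2/p_0$.
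\end{proof}

\subsection{Proof of Theorem~\ref{thm::lattice}}\label{subsec::lattice}

\begin{proposition}\label{prop::lattice}
Fix an open ball $O\subset\R^3$ and $\eps>0$. There exists $\delta>0$ such that, for all large $n$, the following event has probability at least $1-\eps$. There is a probability measure $\nu_n$ on $\Z^3\cap nO$ with $I(\nu_n)\le\delta^{-1}n^{-\xi}$ such that, for every $x$ in its support, $B(x,C_0)$ contains four vertices which
\begin{itemize}
\item lie in distinct components of $\LU\cap B(x,\delta n)$, and
\item are connected to $0$ in $\LU\cap B(n/\delta)$.
\end{itemize}
\end{proposition}

\begin{proof}
Fix $m$ distinct points of $O$, and let $z^1,\dots,z^m$ be lattice points nearest to their multiples by $n$. Let $r=\delta'n$ and $s=s(r)$, where $\delta'$ is small. We first work with the wired UST on a ball much larger than $nO$, and make one trial at each $z=z^a$ in turn.

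In a trial, we run Wilson's algorithm from the points $z_1,\dots,z_4$ attached to $(z,r)$. We ask that each walk satisfy (P1). We also ask that, for as long as it runs after $t_k$, it stay in $W_k^{\mathrm{id}}\setminus B(z,\rho r/4)$ until it leaves $B(z,2\rho r)$, and afterwards not return to $B(z,\rho r)$. If no earlier walk has visited $B(z,2r)$, these requirements hold with probability at least $c$, by the proof of Lemma~\ref{lem::plant} and transience. When they hold, we form the domain $D_z$ of~\eqref{eqn::inner}. The trial \emph{succeeds} if the unused instructions in $D_z$ produce the event of Proposition~\ref{prop::measure}. This has conditional probability at least $p_0$.

We stop at the first success. We also abandon the procedure if a walk of one trial visits the ball $B(z^{a'},2r)$ of another trial. The probability of abandoning is $O(\delta')$, with a constant depending on the $m$ points. So some trial succeeds with probability at least $1-(1-cp_0)^m-O(\delta')$. Choose $m$, and then $\delta'$, to make this at least $1-\eps/2$.

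In a successful trial, the branch from $z_k$ contains $A_k$ and meets $B(z,\rho r)$ only in its own corridor. Hence the four branches do not merge in $B(z,\rho r)$. As in the proof of Proposition~\ref{prop::measure}, a vertex of color $k$ in $D_z$ is joined to $A_k$, and thus to $z_k$, inside this ball. The path between two vertices of different non-zero colors must therefore leave $B(z,\rho r)$. This ball contains $B(x,s)$ for every $x\in B(z,s)$.

We have shown that, with probability at least $1-\eps/2$, there is a probability measure on $\Z^3\cap nO$ of energy at most $C_1s^{-\xi}$ with the following property. For each $x$ in its support, four vertices of $B(x,C_0)$ lie in distinct components of the tree restricted to $B(x,s)$, and each of them is joined inside $nO$ to one of $4m$ deterministic vertices. This event depends on finitely many edges, so the same bound holds for $\LU$. By (L2), if $\delta$ is small, the $4m$ vertices are all connected to $0$ in $\LU\cap B(n/\delta)$ with probability at least $1-\eps/2$. Decreasing $\delta$ if necessary gives the proposition.
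\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm::lattice}]
Apply Proposition~\ref{prop::lattice} to the unit ball. The support of $\nu_n$ lies in $\LQ(\delta n)\cap B(n)$. By the Cauchy--Schwarz inequality,
\[
\frac1{\#\operatorname{supp}\nu_n}\le\sum_x\nu_n(x)^2\le I(\nu_n)\le\delta^{-1}n^{-\xi}.
\]
This proves~\eqref{eqn::count}. With $\eps=1/2$, translation invariance gives
$\#B(n)\cdot\PP[0\in\LQ(\delta n)]\ge\delta n^\xi/2$.
Replacing $n$ by $n/\delta$ gives~\eqref{eqn::fourarm}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm::limit}}\label{subsec::limit}

Let $n\to\infty$ along a sequence that defines the scaling limit. We use a Skorokhod coupling in which the rescaled trees $\LU_n$ converge almost surely to $\LT$.

\begin{lemma}\label{lem::radius}
Fix $R>0$. Almost surely, the component of $0$ in $\LU_n\cap B(Rn)$ has intrinsic radius $O(n^\beta)$.
\end{lemma}

\begin{proof}
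Closed balls of $\LT$ are compact and $\LT$ is one-ended, so there is exactly one geodesic ray $\ell$ from $o$. Every subsequential limit of the rescaled branches from $0$ to infinity is such a ray. Hence these branches converge to $\ell$. If $|\phi|\le R$ along $\ell$, then $n^{-\beta}M_{2Rn}\to\infty$. By (L1), this event has probability zero.

Suppose now that the rescaled radius is unbounded. Along a subsequence, $\LU_n\cap B(Rn)$ contains geodesics from $0$ whose rescaled lengths tend to infinity. A diagonal argument gives a geodesic ray from $o$ along which $|\phi|\le R$. This ray is $\ell$, so we are on the null event above.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm::limit}]
Fix an open ball $O$ and $\eps>0$, and take $\delta$ from Proposition~\ref{prop::lattice}. With probability at least $1-\eps$, the event of that proposition occurs for infinitely many $n$. Along a further subsequence, the images of $\nu_n$ under $x\mapsto x/n$ converge weakly to a probability measure $\nu$ on $\overline O$. Lower semicontinuity gives
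\[
\iint|x-y|^{-\xi}\,\nu(\mathrm dx)\,\nu(\mathrm dy)\le\delta^{-1}.
\]
By Frostman's criterion, the support of $\nu$ has Hausdorff dimension at least $\xi$.

Let $x$ belong to this support. Choose $x_n$ in the support of $\nu_n$ with $x_n/n\to x$, and let $u_n^1,\dots,u_n^4$ be the corresponding four vertices. By Lemma~\ref{lem::radius}, their rescaled distances from the root are bounded. Along a subsequence, they therefore converge through the correspondences to points $t^1,\dots,t^4\in\LT$ with $\phi(t^k)=x$.

Suppose that $t^k=t^l$ for some $k\ne l$. Then $n^{-\beta}d_{\LU_n}(u_n^k,u_n^l)\to0$, so the whole path between these two vertices converges to $t^k$. Since $\phi$ is continuous, this path has Euclidean diameter $o(n)$. This contradicts the fact that it leaves $B(x_n,\delta n)$. Hence the four preimages are distinct, and $x\in\LQ$.

Thus $\dim_H(\LQ\cap\overline O)\ge\xi$ with probability at least $1-\eps$. Let $\eps\to0$, and let $O$ range over the balls with rational centers and radii.
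\end{proof}

\end{document}
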